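\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\gw}{\omega}
\newcommand{\gs}{\sigma}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\trace}{\mathit{tr}}
\newcommand{\pomodfin}{\cP(\gw)/\mathrm{fin}}
\newcommand{\res}{\mathbin{\upharpoonright}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\title{Trace quotients have $\gs$-closed remainders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the Hru\v{s}\'ak--Zapletal theorem on forcing with the quotient by a trace ideal. The proof shows that the second iterand in their decomposition is not only $\aleph_0$-distributive but $\gs$-closed.
\end{abstract}

\section{Introduction}

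A $\gs$-ideal $I$ on the Cantor or Baire space gives rise to two forcings. One is the poset $P_I$ of $I$-positive Borel sets. The other is the poset $Q_J$ of $J$-positive subsets of a countable tree, where $J$ is the ideal defined below; the notion is Brendle's \cite{by}. Throughout, $T$ is $2^{<\gw}$ or $\gw^{<\gw}$, and $X$ is the corresponding space $2^\gw$ or $\gw^\gw$. For $a\subseteq T$ and $x\in X$, we write $a\cap x$ for the set of initial segments of $x$ which lie in $a$.

\begin{definition}
For $a\subseteq T$ put $\pi(a)=\{x\in X: a\cap x\text{ is infinite}\}$. The \emph{trace} of a $\gs$-ideal $I$ on $X$ is the ideal $\trace(I)=\{a\subseteq T:\pi(a)\in I\}$.

If $r\in X$ is the $P_I$-generic point, the \emph{remainder} $R$ consists of the ground model sets $a\subseteq T$ with $a\cap r$ infinite, where $a\leq b$ if $(a\setminus b)\cap r$ is finite.
\end{definition}

Hru\v{s}\'ak and Zapletal \cite[Theorem 1.2]{hz} showed that if $P_I$ is proper and has the continuous reading of names, then $Q_{\trace(I)}$ is proper and is naturally isomorphic to the iteration of $P_I$ with an $\aleph_0$-distributive forcing. Up to separative quotient, their second iterand is $R$. We obtain their theorem in a stronger form.

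\begin{theorem}
\label{main}
Let $I$ be a $\gs$-ideal on $X$ such that $P_I$ is proper and has the continuous reading of names, and let $J=\trace(I)$. Then
\begin{enumerate}
\item $P_I$ forces that $\dot R$ is $\gs$-closed;
\item the map $e(a)=\langle\pi(a),\check a\rangle$ is a dense embedding of $Q_J$ into $P_I*\dot R$.
\end{enumerate}
In particular, $Q_J$ is proper, and $\dot R$ is forced to be $\aleph_0$-distributive.
\end{theorem}

The argument of \cite{hz} has four stages. It shows that $G_\delta$ sets are dense in $P_I$. It realizes such sets in the form $\pi(b)$ by a recursion on antichains. It builds master conditions for $Q_J$ by a second recursion, on antichains labelled with conditions. Finally, it extracts distributivity from the second recursion. Here all four stages are replaced by the explicit definition of a single set $b\subseteq T$. The idea is to run the classical proof that $\pomodfin$ is $\gs$-closed along all branches of $T$ at once. Properness of $Q_J$ then needs no argument of its own.

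Two devices are taken from \cite{hz}: making the conditions of a countable model relatively open in a master condition, and certifying membership in a Borel set by a continuously read branch of a tree. Among earlier results on particular quotients, the closest to item (1) is due to Kurili\'c and Todor\v{c}evi\'c \cite{kt}. They showed that the non-scattered subsets of the rationals force as Sacks forcing followed by a $\gs$-closed forcing, and that under additional hypotheses the latter is equivalent to $\pomodfin$. The quotient of the rationals by the nowhere dense sets was treated by Balcar, Hern\'andez-Hern\'andez and Hru\v{s}\'ak \cite{bhh}.

Our notation is that of \cite{jech}. The posets $P_I$ and $Q_J$ are ordered by inclusion modulo the respective ideal; plain inclusion gives the same separative quotients. A condition of $P_I*\dot R$ is a pair $\langle B,\dot a\rangle$ with $B\Vdash\dot a\in\dot R$. For $C\subseteq X$ and $t\in T$ we put $C_t=\{x\in C:t\subset x\}$. Only the following textbook facts are used in the proof of Theorem~\ref{main}.
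\begin{itemize}
\item A $P_I$-generic filter $G$ determines a point $r\in X$ such that $B\in G\leftrightarrow r\in B$ for every Borel set $B$ coded in the ground model \cite[Proposition 2.1.2]{z}. In particular, $\pi(a)\in G$ if and only if $a\cap r$ is infinite.
\item Every Borel set $B\subseteq X$ is the projection $p[S]$ of the set of branches of a tree $S$ on $\gw\times\gw$. By Shoenfield absoluteness, $B=p[S]$ remains true in generic extensions \cite[Chapter 25]{jech}.
\item A $\gs$-closed forcing is proper and $\aleph_0$-distributive, and a two step iteration of proper forcings is proper \cite[Chapters 15 and 31]{jech}.
\end{itemize}

\section{The continuous reading of names}

\begin{definition}
The poset $P_I$ has the \emph{continuous reading of names} if every Borel function from a condition $B\in P_I$ to $2^\gw$ has a continuous restriction to some condition $C\subseteq B$.
\end{definition}

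From now on $I$ and $J$ are as in Theorem~\ref{main}. The two hypotheses on $P_I$ enter its proof only through the next claim.

\begin{claim}
\label{reading}
Let $B\in P_I$ force that $\dot z_n$ is in the ground model for every $n\in\gw$. Then some condition $C\subseteq B$ forces the following: for every $n$ and all sufficiently long $t\subset\dot r$, the condition $C_t$ decides $\dot z_n$.
\end{claim}

\begin{proof}
Take a countable elementary submodel $M$ of a large structure containing $P_I$, $B$ and the names, and an $M$-master condition $B'\subseteq B$. List $P_I\cap M$ as $\{D_k:k\in\gw\}$. The map sending $x\in B'$ to the characteristic function of $\{k:x\in D_k\}$ is Borel, so it is continuous on some condition $C\subseteq B'$. Thus each $C\cap D_k$ is open in $C$; that is, it is the union of the sets $C_t$ contained in $D_k$.

Let $G$ be a generic filter containing $C$, and fix $n$. Since $C$ is a master condition, some $D_k\in G$ decides $\dot z_n$. Then $r\in C\cap D_k$, so $C_t\subseteq D_k$ for all sufficiently long $t\subset r$. These sets $C_t$ belong to $G$, so they are conditions, and they decide $\dot z_n$.
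\end{proof}

\section{Proof of Theorem~\ref{main}}

We begin with the diagonalization, which involves no forcing.

\begin{claim}
\label{diagonal}
Let $c_0\supseteq c_1\supseteq\cdots$ be subsets of $T$ such that all nodes of $c_n$ have length at least $n$. Let $b$ be the set of nodes which are minimal in at least one $c_n$. Then for every $x\in X$,
\begin{enumerate}
\item $(b\setminus c_n)\cap x$ is finite for every $n$;
\item $b\cap x$ is infinite if and only if $c_n\cap x\neq\emptyset$ for every $n$.
\end{enumerate}
\end{claim}

\begin{proof}
The set $b\cap x$ is obtained by picking the shortest node from each nonempty $c_m\cap x$. The nodes picked for $m\geq n$ lie in $c_n$. This gives (1), and it shows that $b\cap x$ is finite if some $c_n\cap x$ is empty. If none is empty, then $b\cap x$ has nodes of unbounded length.
\end{proof}

Both parts of the theorem will follow from the next statement.

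\begin{claim}
\label{key}
Let $B\in P_I$ force that $\langle\dot a_n:n\in\gw\rangle$ is a decreasing sequence in $\dot R$. Then there are a set $b\subseteq T$ with $\pi(b)\subseteq B$ and a condition $C\subseteq B$ forcing that $\check b\in\dot R$ and $\check b\leq\dot a_n$ for all $n$.
\end{claim}

\begin{proof}
Write $B=p[S]$ and choose a name $\dot y$ such that $B\Vdash\langle\dot r,\dot y\rangle\in[\check S]$. Apply Claim~\ref{reading} to the names $\dot z_n=\langle\dot y\res n,\dot a_0,\dots,\dot a_n\rangle$ to get a condition $C\subseteq B$. Put
\[
c_n=\{t\in T:\ |t|\geq n,\ C_t\notin I,\ C_t\text{ decides }\dot y\res n,\text{ and }C_t\Vdash\check t\in\dot a_0\cap\dots\cap\dot a_n\}.
\]
These sets decrease with $n$. Let $b$ be the set of nodes which are minimal in at least one of them.

To see that $\pi(b)\subseteq B$, let $x\in\pi(b)$. By Claim~\ref{diagonal}(2) there are nodes $t_n\in c_n\cap x$. Let $s_n$ be the value which $C_{t_n}$ assigns to $\dot y\res n$. Any two of the conditions $C_{t_n}$ are comparable, so the sequences $s_n$ are the initial segments of a single point of $\gw^\gw$. Moreover, $C_{t_n}$ forces $\langle\dot r\res n,\dot y\res n\rangle=\langle x\res n,s_n\rangle$, so this pair belongs to $S$. Hence $x\in p[S]=B$.

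Now let $G$ be a generic filter containing $C$, let $a_n$ be the value of $\dot a_n$, and work in $V[G]$. We have $C_t\in G$ for every $t\subset r$, and therefore
\[
c_n\cap r\subseteq a_n.
\]
Next, $a_0\cap\dots\cap a_n\cap r$ is infinite, because the sequence is decreasing in $R$. So this set contains a node $t$ of length at least $n$ for which $C_t$ decides $\dot z_n$. As $C_t\in G$, the values it assigns to $\dot a_0,\dots,\dot a_n$ are $a_0,\dots,a_n$. Thus $t\in c_n$, and
\[
c_n\cap r\neq\emptyset.
\]
Apply Claim~\ref{diagonal} in $V[G]$ with $x=r$. By the last two displays, $b\cap r$ is infinite and $(b\setminus a_n)\cap r$ is finite for every $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Claim~\ref{key}, below any condition forcing a sequence in $\dot R$ to be decreasing there is one forcing it to have a lower bound. This is (1).

For (2), note that $e(a)$ is a condition for every $a\in Q_J$, since $\pi(a)$ is an $I$-positive $G_\delta$ set which forces $\check a\cap\dot r$ to be infinite. We check that
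\[
a\leq b\text{ in }Q_J\quad\longleftrightarrow\quad e(a)\leq e(b).
\]
If $a\setminus b\in J$, then $\pi(a)\setminus\pi(b)\subseteq\pi(a\setminus b)\in I$ and $(a\setminus b)\cap\dot r$ is forced to be finite, so $e(a)\leq e(b)$. If $a\setminus b\notin J$, then $\pi(a\setminus b)$ is a condition below $\pi(a)$ forcing $\check a\not\leq\check b$, so $e(a)\not\leq e(b)$.

It remains to show that the range of $e$ is dense; preservation of incompatibility then follows from the displayed equivalence. Let $\langle B,\dot a\rangle$ be a condition. Shrinking $B$, we may assume that $B\Vdash\dot a=\check a$ for some $a\subseteq T$. Apply Claim~\ref{key} to the constant sequence with value $\check a$, obtaining $b$ and $C$. The condition $C$ forces $a\cap b\cap\dot r$ to be infinite, so $a\cap b\in Q_J$. Since $\pi(a\cap b)\subseteq\pi(b)\subseteq B$ and $a\cap b\subseteq a$, we have $e(a\cap b)\leq\langle B,\dot a\rangle$.

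Thus $Q_J$ is equivalent to a proper forcing followed by a $\gs$-closed one, and the last sentence of the theorem follows.
\end{proof}

Hru\v{s}\'ak and Zapletal identified the remainder with $\pomodfin$ in several cases, and asked what it is for the meager and null ideals \cite[Question 5.1]{hz}. Under the Continuum Hypothesis, $\gs$-closure gives the same answer for all the ideals considered here.

\begin{proposition}
\label{ch}
Assume CH. Then $Q_J$ is forcing equivalent to $P_I*\pomodfin$, with $\pomodfin$ computed in the $P_I$-extension.
\end{proposition}

\begin{proof}
The poset $P_I$ is proper and has size at most $\aleph_1$, so it preserves $\aleph_1$ and CH. Work in its extension. The remainder $R$ has size at most $\aleph_1$ and is $\gs$-closed. It is separative: if $a\not\leq b$, then $a\setminus b$ is a condition below $a$ incompatible with $b$. It is atomless: sorting the nodes of $a\in R$ by the parity of the number of their predecessors in $a$ splits $a$ into two disjoint conditions. The poset $\pomodfin$ has the same four properties. Every separative, atomless, $\gs$-closed forcing of size at most $\aleph_1$ is equivalent to $\mathrm{Coll}(\gw_1,\gw_1)$; see \cite[Section 14]{cummings}. So $R$ and $\pomodfin$ are equivalent, and Theorem~\ref{main}(2) applies.
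\end{proof}

\section{Open questions}

The equivalence in Proposition~\ref{ch} need not be induced by the map $a\mapsto a\cap r$. For Cohen forcing, the range of this map is not dense among the infinite sets of initial segments of $r$ \cite[Example 3.9]{hz}. Our argument therefore leaves the following part of Question 5.1 of \cite{hz} unanswered.

\begin{question}
For the meager and null ideals, does ZFC prove that the remainder is forced to be equivalent to $\pomodfin$?
\end{question}

\end{document}
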